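\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\PSL}{\mathrm{PSL}_2(\br)}
\newcommand{\fund}{[M]^{\ell^1}_{\mathrm{Lip}}}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\res}{res}
\def\co{\colon\thinspace}

\begin{document}

\title[Volume rigidity for representations of lattices]
{A simpler proof of volume rigidity for representations of lattices in semisimple Lie groups}
\author{Claude}
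\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an irreducible lattice in a connected semisimple Lie group $G$ with trivial center and no compact factors. We give a simpler proof of the theorem of S.~Kim and I.~Kim that the volume invariant of a representation of $\Gamma$ into $G$ is maximal exactly when the representation is discrete and faithful. In rank one, the sharp Jacobian bound is derived from the contraction of relative entropy by a stochastic matrix. We also show that one direction of the theorem must exclude nonuniform lattices in $\PSL$.
\end{abstract}

\maketitle

\section{Introduction}

The volume of a representation is a single number that recognizes discrete, faithful representations. Let $G$ be a connected semisimple Lie group with trivial center and no compact factors, $X$ its symmetric space, $n=\dim X$, and $\omega$ the volume form of $X$. Let $\Gamma\subset G$ be a lattice and $M=\Gamma\backslash X$. When $\Gamma$ is uniform, Goldman \cite{Go82} attached to a representation $\rho\co\Gamma\to G$ the number $\int_M s^*\omega$, where $s\co X\to X$ is any smooth $\rho$--equivariant map. Its absolute value is at most $\Vol(M)$, with equality precisely when $\rho$ is discrete and faithful. This is due to Goldman \cite{Go80,Go82} for surfaces and in higher rank, and to Besson, Courtois and Gallot \cite{BCG07} for the remaining rank one groups in general.

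For a nonuniform lattice the integral need not converge. S.~Kim and I.~Kim \cite{KK} extended its absolute value to all lattices by setting
$$\Vol(\rho)=\inf\{\,|\langle\rho_b^*(\omega_b),\alpha\rangle| \ : \ c(\omega_b)=\omega,\ \alpha\in\fund\,\}.$$
Here $c\co H^n_{c,b}(G,\br)\to H^n_c(G,\br)$ is the comparison map, and $\fund$ consists of the $\ell^1$--homology classes of the Lipschitz fundamental cycles of $M$ (see Section \ref{sec:2}). Our aim is a simpler proof of their main theorem.

\begin{thm}\label{thm:main}
Let $\Gamma$ be an irreducible lattice in $G$ and $\rho\co\Gamma\to G$ a representation. Then
$$\Vol(\rho)\le\Vol(M),$$
and if equality holds, $\rho$ is discrete and faithful. Conversely, equality holds for every discrete, faithful $\rho$, unless $\Gamma$ is a nonuniform lattice in $\PSL$.
\end{thm}

The exception in the last sentence is missing from \cite[Theorem 1.2]{KK}, but it cannot be removed: Example \ref{exa} is a discrete, faithful representation with $\Vol(\rho)<\Vol(M)$. Everything else in that theorem is proved here.

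In \cite{KK}, the inequality comes from the proportionality principle, and the pairing is computed by straightening Lipschitz chains. The rank one case uses the boundary map of Burger and Mozes \cite{BM96} and the Jacobian estimates of \cite{BCG99} in degrees $n$ and $n-1$. The second estimate is unavailable for $\mathrm{SO}(3,1)$, so this case is quoted from Bucher, Burger and Iozzi \cite{BBI}. The case of $\mathrm{SO}(2,1)$ is quoted from \cite{Go80} and from Burger, Iozzi and Wienhard \cite{BIW10}. Francaviglia and Klaff \cite{FK06} and Savini \cite{Sa} treat cusps differently, approximating the natural map by maps with prescribed behavior at infinity; see also \cite{Ki}. All the arguments by natural maps rest on the determinant inequality of \cite[Appendice B]{BCG95}. Its proof had a gap for the Cayley plane, which Ruan \cite{Ru} repaired by a separate and technical argument.

We keep the division into higher rank, rank one and surfaces, and we keep the barycenter map. The proof becomes simpler in three places.
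\begin{enumerate}
\item One application of Stokes' theorem turns the pairing into an integral over $M$ (Lemma \ref{lem:stokes}). It serves in all three cases and ignores the cusps. Only a top degree Jacobian is needed, so $\mathrm{SO}(3,1)$ is no longer special.
\item The determinant inequality follows in a few lines from the contraction of relative entropy by a stochastic matrix (Lemmas \ref{lem:entropy} and \ref{lem:det}). The real, complex, quaternionic and Cayley cases are handled together, and the equality case of this inequality is never needed.
\item For $\mathrm{SO}(2,1)$ the integrand is an average of the orientation cocycle against Euclidean area. The bound and its equality case can be read off from formula \eqref{eq:area}.
\end{enumerate}
As in \cite{KK}, we use Margulis superrigidity in higher rank, and Mostow--Prasad rigidity for the converse statement in rank one. No Jacobian estimate and no earlier volume rigidity theorem is quoted.

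Several ingredients are borrowed. The barycenter map, the Cauchy--Schwarz step in Proposition \ref{prop:jac}, and the idea of a calibrating form on a space of measures, also for surfaces, are due to Besson, Courtois and Gallot \cite{BCG95,BCG99}. Barycentric simplices were used by Lafont and Schmidt \cite{LS06}, and Lemma \ref{lem:stokes} is modeled on Dupont's simplicial forms \cite{Du76}. Lemma \ref{lem:entropy} is a special case of a theorem of Cohen et al.\ \cite{CIRRSZ}, with a standard proof (compare \cite{Ra16}); we know of no earlier application of it to barycenters. Section \ref{sec:6} is close to Thurston's approach through harmonic measures, developed in \cite{AMN}, and to Iozzi's use of cyclic order \cite{Io02}.

Section \ref{sec:2} recalls the definitions, and Section \ref{sec:3} expresses the pairing as an integral. Theorem \ref{thm:main} is then proved in Section \ref{sec:4} for higher rank, in Section \ref{sec:5} for rank one with $n\ge3$, and in Section \ref{sec:6} for $n=2$.

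\section{Preliminaries}\label{sec:2}

Following \cite{KK}, we take $M$ to be a manifold, so that $\Gamma$ is torsion-free. If $\Gamma$ has torsion, one restricts $\rho$ to a torsion-free subgroup of finite index and divides the invariant by the index. Theorem \ref{thm:main} carries over: $\Gamma$ has no nontrivial finite normal subgroup, so $\rho$ is discrete and faithful exactly when its restriction is. All coefficients are real.

\subsection{$\ell^1$--homology}

A \emph{Lipschitz fundamental cycle} is a locally finite singular cycle $z=\sum a_i\sigma_i$ representing the fundamental class of $M$, with $\sum|a_i|<\infty$ and $\sup_i\mathrm{Lip}(\sigma_i)<\infty$. Such cycles exist \cite{Gr82,LS09}, and $\fund$ is the set of their classes in $H_n^{\ell^1}(M)$.

Call a cochain on Lipschitz simplices \emph{tame} if, for every $L$, it is bounded on the simplices with Lipschitz constant at most $L$. For a tame $(n-1)$--cochain $b$ and a bounded smooth $n$--form $\psi$ on $M$,
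\begin{equation}\label{eq:basic}
\langle\delta b,z\rangle=0,\qquad \sum_i a_i\int_{\sigma_i}\psi=\int_M\psi .
\end{equation}
The first identity holds because $\partial z=0$ and the sum over all faces converges absolutely. The second is de Rham's theorem when $\psi$ has compact support. The general case follows by cutoffs and dominated convergence, since $M$ has finite volume and the $\sigma_i$ have uniformly bounded volume.

\subsection{Continuous bounded cohomology}

The groups $H^\bullet_c(G)$ and $H^\bullet_{c,b}(G)$ are computed by the continuous, respectively bounded continuous, $G$--invariant functions on $X^{\bullet+1}$ \cite{Gu80,Mo01}. By the van Est isomorphism, $H^k_c(G)=0$ for $k>n$ and $H^n_c(G)=\br\,\omega$. The class $\omega$ is represented by integrating the volume form over simplices with given vertices \cite{Du76}. The simplices may be filled in geodesically or in any other smooth equivariant way compatible with faces, since two fillings are joined by the geodesic homotopy. The class $\omega$ lies in the image of $c$ \cite{LS06,Bu07,Bu08}, so $\Vol(\rho)$ is defined.

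The continuous bounded cohomology of an amenable group vanishes in positive degrees, and dividing a group by a compact normal subgroup does not change its continuous bounded cohomology \cite{Mo01}. We write $\res\co H^\bullet_{c,b}(G)\to H_b^\bullet(\Gamma)$ for restriction.

A $\Gamma$--invariant function on $X^{k+1}$ defines a singular cochain on $M$, by evaluation on the vertices of a lifted simplex. If the cocycle $f$ represents $\omega_b$, then $\rho_b^*(\omega_b)\in H_b^n(\Gamma)=H_b^n(M)$ is represented by $s^*f$ for any $\rho$--equivariant map $s\co X\to X$, continuous or not. More generally, let $f$ be a bounded invariant $n$--cocycle on any $G$--set $Y$. Then \emph{all $\rho$--equivariant maps $X\to Y$ pull $f$ back to the same class in $H^n_b(M)$}. Indeed, $s^*f-s'^*f$ is, up to sign, the coboundary of the bounded invariant cochain
\begin{equation}\label{eq:prism}
\sum_{i=0}^{n-1}(-1)^if(sx_0,\dots,sx_i,s'x_i,\dots,s'x_{n-1}).
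\end{equation}

\section{Volume invariant}\label{sec:3}

\subsection{An integral formula}

Let $Y$ be a manifold or a convex subset of a Banach space, and let $\Omega$ be a closed $n$--form on $Y$. Let $\Phi$ be a map from the finitely supported probability measures on $X$ to $Y$, such that all the maps
$$\Phi_k\co X^{k+1}\times\Delta^k\to Y,\qquad \Phi_k(x,t)=\Phi\Big(\sum t_i\delta_{x_i}\Big)$$
are smooth.

\begin{lemma}\label{lem:stokes}
Suppose that each form $\Phi_k^*\Omega$ is $\Gamma$--invariant, and bounded on $\{\mathrm{diam}(x_0,\dots,x_k)\le R\}$ for every $R$. Put $f(x_0,\dots,x_n)=\int_{\{x\}\times\Delta^n}\Phi_n^*\Omega$. Then every Lipschitz fundamental cycle $z$ satisfies
$$\langle f,z\rangle=\int_M\Phi_0^*\Omega .$$
\end{lemma}

\begin{proof}
For a Lipschitz simplex $\sigma\co\Delta^k\to X$ with vertices $x_0,\dots,x_k$, define a prism
$$P_\sigma\co\Delta^k\times[0,1]\to Y,\qquad P_\sigma(t,r)=\Phi\Big((1-r)\delta_{\sigma(t)}+r\sum t_i\delta_{x_i}\Big).$$
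It is the composition of $\Phi_{k+1}$ with a map whose Lipschitz constant and diameter are bounded in terms of $\mathrm{Lip}(\sigma)$. Hence $b(\sigma)=\int P_\sigma^*\Omega$, for $k=n-1$, is a tame cochain on $M$. Prisms are compatible with faces, so for an $n$--simplex Stokes' theorem gives
$$f(x_0,\dots,x_n)-\int_\sigma\Phi_0^*\Omega=\pm\, b(\partial\sigma),$$
with a sign depending only on $n$. Now apply \eqref{eq:basic}.
\end{proof}

\begin{cor}\label{cor:res}
If $\beta\in H^n_{c,b}(G)$ and $c(\beta)=\lambda\omega$, then $\langle\res\beta,\alpha\rangle=\lambda\Vol(M)$ for every $\alpha\in\fund$. In particular, $\Vol(\rho)=\Vol(M)$ if $\rho$ extends to an automorphism of $G$.
\end{cor}

\begin{proof}
Take $Y=X$ and $\Omega=\omega$, and let $\Phi(\sum t_i\delta_{x_i})$ be the point minimizing $\sum t_i\,\mathrm{dist}(\cdot,x_i)^2$. The maps $\Phi_k$ are smooth and $G$--equivariant, and tuples of diameter at most $R$ form a compact set modulo $G$. So Lemma \ref{lem:stokes} applies, and gives $\langle f,z\rangle=\Vol(M)$ for a cocycle $f$ representing $\omega$. The class $\beta$ is represented by $\lambda f+\delta b$ with $b$ continuous and $G$--invariant. By the same compactness $b$ is tame, and the first claim follows from \eqref{eq:basic}. The second follows because an automorphism of $G$ sends $\omega$ to $\pm\omega$.
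\end{proof}

\subsection{Volume invariant and $\rho$--equivariant measures}\label{sec:3.2}

In this subsection $G$ has rank one. Then $X$ is a hyperbolic space over a division algebra of real dimension $d\in\{1,2,4,8\}$, where we take $d=1$ if the curvature is constant. Rescaling multiplies $\Vol(\rho)$ and $\Vol(M)$ by the same factor, so we normalize the maximal sectional curvature to be $-1$. Put $h=n+d-2$.

Fix $o\in X$, and let $B_\xi$ be the Busemann function of $\xi\in\partial X$ that vanishes at $o$. Let $\nu_x$ be the unique probability measure on $\partial X$ invariant under the stabilizer of $x$. Then $\nu_x=e^{-hB_\xi(x)}\nu_o$. Hence the derivative of $\nu_x$ along $e\in T_xX$ is
\begin{equation}\label{eq:score}
\partial_e\nu_x=h\,\langle v(\xi),e\rangle\,\nu_x,
\end{equation}
where $v(\xi)$ is the unit vector at $x$ pointing to $\xi$. Under $\nu_x$, this vector is uniformly distributed on the unit sphere.

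The action of $\Gamma$ on $\partial X$ is amenable. So there is a measurable map $\varphi$ from $\partial X$ to the probability measures on $\partial X$ with $\varphi(\gamma\xi)=\rho(\gamma)_*\varphi(\xi)$ for almost every $\xi$ (Furstenberg's lemma, \cite[\S4.3]{Zi84}). For a measure $\lambda\ll\nu_o$ write $\varphi_*\lambda=\int\varphi(\xi)\,d\lambda(\xi)$, and set
$$\mu_x=\varphi_*\nu_x .$$
The map $x\mapsto\mu_x$ is $\rho$--equivariant, and smooth for the total variation norm.

Call $\rho$ \emph{elementary} if $\rho(\Gamma)$ has a finite orbit in $\partial X$. Then $\rho(\Gamma)$ lies in a closed amenable subgroup of $G$, so $\Vol(\rho)=0$.

\begin{lemma}\label{lem:atoms}
If $\rho$ is not elementary, then the measures $\mu_x$ have no atoms.
\end{lemma}

\begin{proof}
The measures $\mu_x$ are equivalent, so they have the same countable set of atoms. Let $a_\eta(x)=\mu_x(\{\eta\})$ and $q=\sum_\eta a_\eta^2$. The function $q$ is $\Gamma$--invariant and at most $1$. Denote averaging over the unit ball centered at $x$ by a bar. The average of the $\nu_y$ is invariant under the stabilizer of $x$, so it equals $\nu_x$. Thus $\bar a_\eta=a_\eta$, and $\bar q(x)-q(x)$ is the sum of the variances of the functions $a_\eta$ on that ball.

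Averaging is a symmetric Markov operator on $M$, which has finite volume, so $\int_M(\bar q-q)=0$. Hence every $a_\eta$ is constant, and the atomic part of $\mu_o$ is $\rho(\Gamma)$--invariant. If it were nonzero, its heaviest atoms would form a finite invariant set.
\end{proof}

Let $\cP$ be the convex set of probability measures on $\partial X$ without atoms, inside the Banach space of signed measures. A map or form on $\cP$ is called smooth if it extends smoothly near each point. Tangent vectors are signed measures of total mass zero.

\begin{defi}
A \emph{bounded volume form} is a closed $G$--invariant smooth $n$--form $\Omega$ on $\cP$ for which there is a constant $C$ such that:
\begin{itemize}
\item[(V1)] the pullback of $\Omega$ by $x\mapsto\nu_x$ is $\omega$;
\item[(V2)] $|\Omega_m(u_1m,\dots,u_nm)|\le C\prod_j\|u_j\|_\infty$ for all $m\in\cP$ and all bounded functions $u_j$ with $\int u_j\,dm=0$;
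\item[(V3)] the integral of $\Omega$ over any affine $n$--simplex in $\cP$ has absolute value at most $C$.
\end{itemize}
\end{defi}

\begin{prop}\label{prop:integral}
Let $\Omega$ be a bounded volume form and let $\rho$ be nonelementary. Write the pullback of $\Omega$ by $x\mapsto\mu_x$ as $J\omega$. Then there is $\omega_b\in c^{-1}(\omega)$ such that
$$\langle\rho_b^*(\omega_b),\alpha\rangle=\int_MJ\omega\qquad\text{for all }\alpha\in\fund .$$
Consequently, if $|J|\le1$, then $\Vol(\rho)\le\Vol(M)$, and equality forces $|J|\equiv1$.
\end{prop}

\begin{proof}
Let $V(m_0,\dots,m_n)$ be the integral of $\Omega$ over the affine simplex with vertices $m_0,\dots,m_n$. This is a bounded $G$--invariant cocycle on $\cP$.

Take $\Phi(\sum t_i\delta_{x_i})=\sum t_i\mu_{x_i}$. If the $x_i$ have diameter at most $R$, then $\mu_{x_i}\le e^{hR}\,\Phi_k(x,t)$ for each $i$. Also $|\partial_e\mu_x|\le h|e|\,\mu_x$ by \eqref{eq:score}. Thus the derivatives of $\Phi_k$ have bounded densities with respect to the measure $\Phi_k(x,t)$, and (V2) shows that Lemma \ref{lem:stokes} applies. We get $\langle\mu^*V,z\rangle=\int_MJ\omega$.

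The same computation with $\nu$ in place of $\mu$ gives $\langle\nu^*V,z\rangle=\Vol(M)$, by (V1). The cocycle $\nu^*V$ is continuous, bounded and $G$--invariant. Its class $\omega_b$ therefore satisfies $c(\omega_b)=\omega$, by Corollary \ref{cor:res}. Finally, $\rho_b^*(\omega_b)$ is represented by $(\nu\circ s)^*V$ for a $\rho$--equivariant $s\co X\to X$, and hence by $\mu^*V$, in view of \eqref{eq:prism}.
\end{proof}

In rank one, it remains to find an $\Omega$ with $|J|\le1$ and to examine the case of equality.

\section{Semisimple Lie groups of higher rank}\label{sec:4}

In this section $G$ has real rank at least two and $\Gamma$ is irreducible. We use superrigidity in the following form \cite[\S IX.6]{Ma91}, which also applies to the finite index subgroups of $\Gamma$.

\begin{thm}[Margulis]\label{thm:margulis}
The image of any homomorphism $\Gamma\to\mathrm{GL}_N(\br)$ has semisimple Zariski closure. If $S$ is a connected semisimple Lie group with trivial center and no compact factors, then any homomorphism $\Gamma\to S$ with Zariski dense image extends to a continuous homomorphism $G\to S$.
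\end{thm}

The argument in \cite{KK} takes a faithful, nondiscrete representation to have precompact image. This fails for the representation $(\gamma_1,\gamma_2)\mapsto(\gamma_1,1)$ of a Hilbert modular group, so we argue with the Zariski closure instead.

\begin{thm}\label{thm:higher}
Either $\rho$ extends to an automorphism of $G$, so that it is discrete and faithful and $\Vol(\rho)=\Vol(M)$; or $\Vol(\rho)=0$ and $\rho$ is not a discrete, faithful representation.
\end{thm}

\begin{proof}
Identify $G$ with its adjoint group. Let $L\subset G$ be the identity component, in the usual topology, of the Zariski closure of $\rho(\Gamma)$. Then $\Gamma'=\rho^{-1}(L)$ has finite index in $\Gamma$, and $L$ is semisimple with finite center. Let $p\co L\to S$ be the quotient by the largest compact normal subgroup. By Theorem \ref{thm:margulis}, $p\circ\rho|_{\Gamma'}$ extends to $\tau\co G\to S$. The image of $\tau$ is connected and Zariski dense, so $\tau$ is onto.

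If $\tau$ is injective, then $\dim L\ge\dim S=\dim G$. Thus $L=S=G$ and $\Gamma'=\Gamma$, and $\tau$ is an automorphism extending $\rho$. Corollary \ref{cor:res} gives $\Vol(\rho)=\Vol(M)$.

Otherwise $S$ is the product of a proper, possibly empty, subset of the simple factors of $G$. Its symmetric space has dimension less than $n$, so $H^n_c(S)=0$. As $\ker p$ is compact, the restriction of any $\omega_b$ to $L$ equals $p^*\beta$ for some $\beta\in H^n_{c,b}(S)$. Hence $\rho_b^*(\omega_b)$ and $\tau^*\beta$ have the same restriction to $\Gamma'$, and $c(\tau^*\beta)=\tau^*c(\beta)=0$. Lifting a Lipschitz fundamental cycle to $\Gamma'\backslash X$ multiplies the pairing by $[\Gamma:\Gamma']$. So Corollary \ref{cor:res}, applied to $\Gamma'$, gives $\Vol(\rho)=0$.

In this second case $\tau(\Gamma')$ is dense in $S$, by irreducibility. Since $p$ is proper, $\rho$ sends infinitely many elements of $\Gamma'$ into a compact set. Therefore $\rho$ is not both discrete and faithful.
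\end{proof}

\section{Simple Lie groups of rank $1$}\label{sec:5}

In this section $G$ has rank one and $n\ge3$. Then $n\ge d+2$, which says exactly that
\begin{equation}\label{eq:half}
d/h\le1/2 .
\end{equation}

\subsection{A determinant inequality}

\begin{lemma}\label{lem:entropy}
Let $(p_{ij})$ be a doubly stochastic $n\times n$ matrix and let $\kappa>0$. Suppose that for every set $S$ of indices, the numbers $w_j=\sum_{i\in S}p_{ij}$ lie in an interval of length $\kappa$. If $x_j\ge0$, $\sum x_j=n$ and $y_i=\sum_jp_{ij}x_j$, then $\prod y_i\ge(\prod x_j)^\kappa$.
\end{lemma}

\begin{proof}
We may assume that all $x_j>0$. For $a\ge1$, take $S=\{i:y_i>a\}$ and $w=\min_j w_j\ge0$. Since $\sum(x_j-a)\le0$,
$$\sum_i(y_i-a)_+=\sum_jw_j(x_j-a)\le\sum_j(w_j-w)(x_j-a)\le\kappa\sum_j(x_j-a)_+ .$$
In the same way, $\sum(a-y_i)_+\le\kappa\sum(a-x_j)_+$ for $a\le1$. Integrate these inequalities against $da/a^2$, using
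$$\int_0^1(a-t)_+\frac{da}{a^2}+\int_1^\infty(t-a)_+\frac{da}{a^2}=t-1-\log t .$$
As $\sum y_i=\sum x_j=n$, the result is $-\sum\log y_i\le-\kappa\sum\log x_j$.
\end{proof}

Fix $y\in X$ and $\eta\in\partial X$, and let $\theta=\nabla B_\eta(y)$, a unit vector. The Jacobi operator $R_\theta$, taken with the sign that makes it nonnegative, has eigenvalues $0,1,4$ with multiplicities $1,n-d,d-1$, and its kernel is $\br\theta$. The Hessian of $B_\eta$ at $y$ is $K_\theta=R_\theta^{1/2}$. Comparing eigenvalues gives two expressions for it:
\begin{equation}\label{eq:hess}
K_\theta=I-\theta\theta^T+Q_\theta=\tfrac23\,(|\theta|^2I-\theta\theta^T)+\tfrac13R_\theta,
\end{equation}
where $Q_\theta$ is an orthogonal projection of rank $d-1$. In particular, $K_\theta$ has trace $h$.

The last expression is quadratic in $\theta$. So there is a linear map $\Lambda$ on the symmetric endomorphisms of $T_yX$ with $\Lambda(\theta\theta^T)=K_\theta$ for all unit vectors $\theta$. The endomorphism $\Lambda(I)$ has trace $nh$ and commutes with the irreducible action of the stabilizer of $y$, so $\Lambda(I)=hI$.

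\begin{lemma}\label{lem:det}
If $H\ge0$ has trace $1$, then $\det\Lambda(H)\ge(h/\sqrt n)^n(\det H)^{1/2}$.
\end{lemma}

\begin{proof}
Let $(f_j)$ be an orthonormal eigenbasis of $nH$, with eigenvalues $x_j$. Let $(e_i)$ be an orthonormal eigenbasis of $\frac nh\Lambda(H)$, with eigenvalues $y_i$. By linearity,
$$y_i=\sum_jp_{ij}x_j,\qquad p_{ij}=\tfrac1h\langle K_{f_j}e_i,e_i\rangle\ge0 .$$
This matrix is doubly stochastic, since each $K_{f_j}$ has trace $h$ and $\sum_jK_{f_j}=hI$. By the first expression in \eqref{eq:hess}, the trace of $K_\theta$ on a $k$--dimensional subspace lies between $k-1$ and $k+d-1$. Hence Lemma \ref{lem:entropy} applies with $\kappa=d/h$. Since $\prod x_j\le1$, \eqref{eq:half} gives $\prod y_i\ge(\prod x_j)^{1/2}$, which is the claim.
\end{proof}

\subsection{The barycenter}

Let $m\in\cP$. The Hessian of $y\mapsto\int B_\eta(y)\,dm(\eta)$ is
$$K=\Lambda(H),\qquad\text{where }H=\int\theta\theta^T\,dm(\eta).$$
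Because $m$ has no atoms, $K\ge I-H>0$, and the slope of this convex function tends to $1$ along every geodesic ray. So the function has a unique minimum $\bary(m)$, characterized by $\int\theta\,dm=0$. The map $\bary\co\cP\to X$ is $G$--equivariant. By the implicit function theorem it is smooth, and
\begin{equation}\label{eq:dbar}
d\bary(\dot m)=-K^{-1}\int\theta\,d\dot m,
\end{equation}
where $K$ and $\theta$ are taken at $\bary(m)$. Put $\Omega=\bary^*\omega$.

\begin{prop}\label{prop:jac}
Let $(\eta,u)$ be a random element of $\partial X\times\br^n$, where $\eta$ has law $m\in\cP$ and $u$ is bounded with mean zero. Put $\dot m_j=\E[u_j\delta_\eta]$ and $U=\E[uu^T]$. Then
$$|\Omega_m(\dot m_1,\dots,\dot m_n)|\le(\sqrt n/h)^n(\det U)^{1/2}.$$
If the two sides are equal and nonzero, then $\theta=\nabla B_\eta(\bary m)$ is almost surely a linear function of $u$.
\end{prop}

\begin{proof}
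By \eqref{eq:dbar}, the left side is $|\det A|/\det K$, where $A=\E[\theta u^T]$. If $U$ is singular, so is $A$. Otherwise put $L=AU^{-1}$. Then
$$0\le\E\big[(\theta-Lu)(\theta-Lu)^T\big]=H-AU^{-1}A^T .$$
Hence $(\det A)^2\le\det H\det U$. If these two numbers are equal and nonzero, then $H=AU^{-1}A^T$, and $\theta=Lu$ almost surely. Lemma \ref{lem:det} completes the proof.
\end{proof}

\begin{cor}\label{cor:form}
$\Omega$ is a bounded volume form.
\end{cor}

\begin{proof}
It is closed and invariant. Symmetry gives $\bary(\nu_x)=x$, hence (V1). Taking $u$ to be a function of $\eta$ in Proposition \ref{prop:jac} gives (V2).

For (V3), consider an interior point $\sum t_im_i$ of an affine simplex. Choose an index $i$ with probability $t_i$, and then choose $\eta$ with law $m_i$. Put $u_j=\mathbf 1_{i=j}/t_j-\mathbf 1_{i=0}/t_0$ for $1\le j\le n$. Then $\dot m_j=m_j-m_0$ and $U_{jk}=\delta_{jk}/t_j+1/t_0$, so $\det U=(t_0\cdots t_n)^{-1}$. The square root of this function is integrable on $\Delta^n$.
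\end{proof}

\begin{thm}\label{thm:rankone}
Theorem \ref{thm:main} holds when $G$ has rank one and $n\ge3$.
\end{thm}

\begin{proof}
For the inequality and its equality case, we may assume that $\rho$ is nonelementary. Fix $x\in X$, and identify $T_xX$ with $\br^n$ by an orthonormal frame. Choose $\xi$ with law $\nu_x$, then choose $\eta$ with law $\varphi(\xi)$, and put $u=hv(\xi)$. Then $\eta$ has law $\mu_x$, and $\dot m_j=\partial_j\mu_x$ by \eqref{eq:score}. Since $U=(h^2/n)I$, Proposition \ref{prop:jac} gives $|J(x)|\le1$. By Proposition \ref{prop:integral}, $\Vol(\rho)\le\Vol(M)$.

Suppose that equality holds, so that $|J(x)|=1$ for every $x$. Then $\theta=Ov$ almost surely, for a linear map $O$ depending on $x$. As $v$ is uniform on the unit sphere and $|\theta|=1$, the map $O$ is an isometry. Therefore $H=I/n$, $K=(h/n)I$ and $A=(h/n)O$. By \eqref{eq:dbar}, the $\rho$--equivariant map $F(x)=\bary(\mu_x)$ has derivative $-O$ at $x$. So $F$ is a local isometry of $X$, hence an isometry, and $\rho(\gamma)=F\gamma F^{-1}$. In particular $\rho$ is discrete and faithful.

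Conversely, let $\rho$ be discrete and faithful. By the Mostow--Prasad theorem \cite{Mos73,Pr73}, every isomorphism between lattices of $G$ extends to an automorphism of $G$. In view of Corollary \ref{cor:res}, it suffices to know that $N=\rho(\Gamma)\backslash X$ has finite volume. This is classical (compare \cite{Pr76}), and we recall the reason.

If $M$ is compact, then $H_n(N)\ne0$, so $N$ is compact. Otherwise, since $n\ge3$, the maximal parabolic subgroups of $\Gamma$, and likewise those of $\rho(\Gamma)$ that are not virtually cyclic, are the maximal virtually nilpotent subgroups that are not virtually cyclic. So $\rho$ carries the cusp groups of $M$ to pairwise nonconjugate maximal parabolic subgroups. These have nonzero $H_{n-1}$, so they act cocompactly on horospheres and define disjoint cusps of $N$. Removing the cusps from $M$ and $N$ leaves homotopy equivalent pairs $(M_0,\partial M_0)$ and $(N_0,\partial N_0)$. Thus $H_n(N_0,\partial N_0)\neq0$ and $N_0$ is compact, as required.
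\end{proof}

\section{$\mathrm{SO}(2,1)$}\label{sec:6}

Now $G=\PSL$, so that $n=2$ and $h=1$. Let $\ori(\xi_0,\xi_1,\xi_2)\in\{0,\pm1\}$ be the orientation cocycle of the circle $\partial X$, extended trilinearly to signed measures. For measures $\dot m_1,\dot m_2$ of total mass zero, put
$$\Omega(\dot m_1,\dot m_2)=2\pi\ori(m,\dot m_1,\dot m_2).$$
By the cocycle identity this does not depend on $m\in\cP$. So $\Omega$ is a $G$--invariant $2$--form with constant coefficients, and hence is closed. It is bounded for the total variation norm, which gives (V2) and (V3).

Let $\rho$ be nonelementary, and write $\varphi^*\!\ori(\xi_0,\xi_1,\xi_2)=\ori(\varphi(\xi_0),\varphi(\xi_1),\varphi(\xi_2))$. This function is alternating, with values in $[-1,1]$. Use \eqref{eq:score} in an oriented orthonormal frame at $x$, and antisymmetrize:
\begin{equation}\label{eq:area}
J(x)=2\pi\int\varphi^*\!\ori\cdot v_1(\xi_1)v_2(\xi_2)\,d\nu_x^3=\frac\pi3\int\varphi^*\!\ori\cdot D\,d\nu_x^3 .
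\end{equation}
Here $D$ is the determinant with rows $(1,v_1(\xi_i),v_2(\xi_i))$, $i=0,1,2$. It is twice the signed area of the Euclidean triangle with vertices $v(\xi_i)$, so it has the sign of $\ori(\xi_0,\xi_1,\xi_2)$. In angular coordinates, $D=\sin(t_1-t_0)+\sin(t_2-t_1)+\sin(t_0-t_2)$, whence
$$\int|D|\,d\nu_x^3=\int\ori\cdot D\,d\nu_x^3=\frac3{2\pi}\int_0^{2\pi}\Big(1-\frac t\pi\Big)\sin t\,dt=\frac3\pi .$$
Taking $\varphi(\xi)=\delta_\xi$ in \eqref{eq:area} proves (V1), so $\Omega$ is a bounded volume form. For general $\varphi$ we obtain $|J|\le1$, and $|J(x)|=1$ if and only if, for some $\varepsilon=\pm1$,
\begin{equation}\label{eq:order}
\varphi^*\!\ori=\varepsilon\ori\quad\text{almost everywhere.}
\end{equation}

\begin{thm}\label{thm:surface}
Theorem \ref{thm:main} holds for $G=\PSL$.
\end{thm}

\begin{proof}
Proposition \ref{prop:integral} gives the inequality, and shows that equality implies \eqref{eq:order}. Assume \eqref{eq:order}. For a nondegenerate closed arc $I$, let $m_I=\varphi_*(\nu_o|_I)/\nu_o(I)$, a measure without atoms. Given disjoint arcs $I_1$ and $I_2$, the function $w(\eta)=\ori(\delta_\eta,m_{I_1},m_{I_2})$ is continuous on $\partial X$. By \eqref{eq:order} and equivariance,
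\begin{equation}\label{eq:test}
\int w(\rho(\gamma)\eta)\,dm_I(\eta)=\varepsilon\ori(\gamma I,I_1,I_2)
\end{equation}
whenever $\gamma I$ is disjoint from $I_1\cup I_2$.

If $\rho$ is not both discrete and faithful, there are distinct $\gamma_k\in\Gamma$ with $\rho(\gamma_k)\to1$. After passing to a subsequence, $\gamma_k$ converges to a point $p\in\partial X$ locally uniformly outside a point $p'$. Choose $I$ avoiding $p$ and $p'$, and choose $I_1,I_2$ in different components of $\partial X\setminus(I\cup\{p\})$. For $\gamma=\gamma_k$, the left side of \eqref{eq:test} tends to its value at $\gamma=1$. The right side is eventually the negative of its value at $\gamma=1$, which is $\pm1$. This is a contradiction.

Conversely, let $\Gamma$ be uniform and $\rho$ discrete and faithful. Then $N=\rho(\Gamma)\backslash X$ is a closed surface of the same genus as $M$, and $\rho$ carries $[M]$ to $\pm[N]$. Corollary \ref{cor:res} for $\rho(\Gamma)$ and the Gauss--Bonnet theorem give $\Vol(\rho)=\Vol(N)=\Vol(M)$.
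\end{proof}

Theorems \ref{thm:higher}, \ref{thm:rankone} and \ref{thm:surface} together prove Theorem \ref{thm:main}. We end by showing that its exception is necessary.

\begin{exa}\label{exa}
Let $\Gamma\subset\PSL$ be the lattice freely generated by $a=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. Define $\rho(a)=a$ and $\rho(b)=a^{-1}b$. This is an automorphism of $\Gamma$, so it is discrete and faithful. It sends the hyperbolic element $\gamma=ab$ to the parabolic element $b$.

Suppose that $\Vol(\rho)=\Vol(M)$, so that \eqref{eq:test} holds. Choose $I$ avoiding the two fixed points of $\gamma$, and choose $I_1,I_2$ in different components of the complement of these points. Apply \eqref{eq:test} to $\gamma^k$. As $k\to+\infty$ and as $k\to-\infty$, the left side tends to the value of $w$ at the fixed point of $b$. The right side tends to $1$ in one direction and to $-1$ in the other. Hence $\Vol(\rho)<\Vol(M)$.
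\end{exa}

\begin{rem}
For $G=\PSL$ the class $\omega_b$ is unique, because $c$ is injective in degree two \cite{BM99}. Proposition \ref{prop:integral} then gives $\Vol(\rho)=|\int_MJ\omega|$ for nonelementary $\rho$. So for every lattice in $\PSL$, uniform or not, $\Vol(\rho)=\Vol(M)$ holds exactly when $\rho$ is nonelementary and satisfies \eqref{eq:order}. By \cite{BIW10} and \cite[Section 6]{KK}, these representations are the holonomies of the complete hyperbolic metrics on $M$, with either orientation.
\end{rem}

\end{document}
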